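\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{observ}[subsection]{Observation}

\def\PP{\mathcal P}
\def\KK{\mathbb K}
\def\CC{\mathbb C}

\title[A metric criterion for Koszul operads]{A metric Poincar\'e-Birkhoff-Witt criterion \\ for Koszul operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a criterion for Koszul operads in which the order attached to a Poincar\'e-Birkhoff-Witt basis is replaced by inequalities involving two edges of a tree at a time. For operads with finitely many generators in each arity, it contains the criteria of Hoffbeck, Dotsenko-Khoroshkin and Malbos-Ren. Over $\CC$ it yields a finite test: a quadratic operad generated in arities at most $k$ is Koszul if an explicit Hermitian matrix, acting in weight $3$, has no eigenvalue in $(0,1-\frac1{2k+2}]$. The test is invariant under Koszul duality, and for $k\geq2$ it becomes false if $\frac1{2k+2}$ is replaced by any number larger than $\frac1k$.

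We apply it to operads which have no convergent quadratic presentation, whatever the choice of generators.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

The Koszul property of an operad \cite{GK,Fr} is a vanishing statement in every weight, and it is usually established by means of normal forms. Hoffbeck \cite{Ho}, extending a theorem of Priddy \cite{Pr} on algebras, showed that a reduced operad with a Poincar\'e-Birkhoff-Witt (PBW) basis is Koszul, and that its dual has a PBW basis too. Dotsenko and Khoroshkin \cite{DK} identified these bases with the ones given by quadratic Gr\"obner bases of shuffle operads. Malbos and Ren \cite{MR}, following the work \cite{GHM} on algebras, removed the monomial order: a convergent quadratic rewriting system is enough. Theirs is the most general criterion of this kind known to us. It still requires that rewriting terminates.

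\vspace{0.3cm}

In this article we dispense with termination. We give a size to the elements of the free operad, and we attach to each pair of edges of a tree a number, its \emph{defect}, which measures the unavoidable cancellation between relations placed at these edges. Our main result, theorem \ref{main}, says that an operad with small defects is Koszul. A convergent presentation is the limiting case of sizes with rapidly growing coefficients, whose defects tend to $0$. For algebras the criterion is necessary as well as sufficient.

Like an order, a size has to be provided in every weight. Over $\CC$, an inner product on the generators does this, and one eigenvalue computation in weight $3$ then proves the Koszul property (theorem \ref{test}). We deduce a version of both theorems of Hoffbeck in which the order is replaced by a bound on the coefficients of the relations (theorem \ref{noorder}). This gives an explicit ball of Koszul operads around each monomial operad, among the operads with the same dimensions in weight at most $3$. By comparison, Drinfeld's deformation principle for algebras \cite[Chapter 6]{PP} gives a countable intersection of Zariski open sets.

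\vspace{0.3cm}

The proofs borrow from other subjects. We use Garland's local estimate of harmonic cochains \cite{Ga}, Knabe's estimate of a spectral gap \cite{Kn}, and the averaging of cones from the theory of coboundary expansion \cite{Gr}. Our hypothesis has the form of Dobrushin's condition for spin systems; see \cite{LO} for a spectral version of that condition on partite complexes. The closest analytic result is the decomposition theorem of Grinbaum-Reizis and Oppenheim \cite[Theorem 2.6]{GO} for subspaces with a positive definite cosine matrix. Combined with Backelin's criterion, it gives theorem \ref{test} for algebras ($k=1$) with a better constant, so we claim that theorem only for $k\geq2$. For an algebra, the relations sit at $w-1$ fixed positions in a word of length $w$. The relations of an operad mix trees with different edges, and we need an argument which does not refer to fixed positions.

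\vspace{0.3cm}

Sections 1 and 2 describe the bar construction. The criterion is stated in section 3 and proved in section 4. Section 5 deals with the dual operad and with bases, section 6 with non-symmetric operads, and section 7 with examples.

\vspace{0.3cm}

\textbf{Conventions.} The ground field $\KK$ is arbitrary, except that $\KK=\CC$ whenever an inner product occurs. Subfields of $\CC$ are covered by extension of scalars. The generators form a graded $\Sigma_*$-module $M$, with zero differential, such that $M(0)=0$ and each $M(n)$ is finite dimensional. Bases of $M$ are homogeneous, and different degrees are orthogonal for inner products on $M$.

\section{Quadratic operads and their bar construction}

We fix notation, following \cite{Fr,Ho}.

\subsection{Trees and monomials}
Our trees are rooted, their leaves are numbered, and each vertex $v$ has $n_v\geq1$ inputs. We order these inputs by the smallest leaf above each of them. The component $F_{(w)}(M)(n)$ of weight $w$ and arity $n$ of the free operad is then the direct sum of the spaces $\tau(M)=\bigotimes_v M(n_v)$, over the isomorphism classes of trees $\tau$ with $w$ vertices and $n$ leaves. A basis of $M$ gives a basis of each $\tau(M)$, whose elements are called \emph{monomials}.

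\subsection{The Koszul property}
Throughout, $\PP=F(M)/(R)$, where $R\subset F_{(2)}(M)$ is a graded sub-$\Sigma_*$-module. The bar construction $B(\PP)$ is spanned by trees whose vertices carry suspended elements of $\PP$ of positive weight. Its differential is the signed sum of the contractions of internal edges. The operad is \emph{Koszul} if, in each total weight $w$, the homology of $B(\PP)$ is concentrated on the trees with $w$ vertices. The cycles on these trees form a cooperad $K(\PP)$. Its weightwise dual $K(\PP)^\#$ is the quadratic operad generated by $\Sigma^{-1}M^\#$ whose relations are the annihilator of $K(\PP)_{(2)}$.

\subsection*{Remark}
Sections 2 to 5 do not use the action of the symmetric groups. They apply to any graded subspaces $R(n)\subset F_{(2)}(M)(n)$, that is, to quadratic shuffle operads \cite{DK}.

\section{The language of shapes}

We fix a weight $w\geq2$ and an arity $n$, and we put $m=w-1$ and $F=F_{(w)}(M)(n)$. Let $T$ be the finite set of trees with $w$ vertices and $n$ leaves such that $\tau(M)\neq0$. The component of $a\in F$ in $\tau(M)$ is written $a^\tau$.

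\subsection{Splits, shapes and sites}
The \emph{split} of an internal edge is the pair formed by the set of leaves above it and the number of vertices above it. Distinct edges of a tree have distinct splits, and the splits tell which edges and leaves lie above which edges. We may therefore identify a tree $\tau\in T$ with the set of its $m$ splits.

A \emph{shape} is a subset $z$ of some $\tau\in T$, and its \emph{level} is $m-|z|$. Contract the edges of $\tau-z$, and record at each resulting vertex $v$ the number $w_v$ of vertices merged into it. This weighted tree depends only on $z$, and determines $z$. The trees containing $z$ are obtained by substituting a tree with $w_v$ vertices for each $v$.

A \emph{site} is a shape of level $1$. It has one vertex of weight $2$, where a relation can be placed. The letters $x,y$ always denote sites.

\subsection{The modules attached to a shape}
Substitution gives an isomorphism
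$$F_z:=\bigoplus_{\tau\supset z}\tau(M)\ \cong\ \bigotimes_{v}F_{(w_v)}(M)(n_v),$$
which matches monomials with tensor products of monomials, up to sign. Let $I_z\subset F_z$ be the kernel of the map to $\bigotimes_v\PP_{(w_v)}(n_v)$. For a site $x$, the space $I_x$ is the tensor product of a component of $R$ with components of $M$. Since $R$ generates the ideal of relations,
$$I_z=\sum_{x\supset z}I_x .$$
A \emph{decomposition} of $a\in I_z$ is an expression $a=\sum_{x\supset z}r_x$ with $r_x\in I_x$.

\subsection{A contractible complex}\label{complex}
Let $A^j=\bigoplus_z F_z$ and $J^j=\bigoplus_z I_z$, where $z$ ranges over the shapes of level $j$. We write $\psi_z$ for the components of $\psi\in A^j$, with $\psi_z=0$ if $z$ is not a shape. Order the splits arbitrarily and put $\epsilon(s,z)=(-1)^{|\{f\in z\,:\,f<s\}|}$. Let $\pi_s$ be the projection onto the components whose tree contains $s$. We define $d:A^j\to A^{j+1}$ and $h_s:A^j\to A^{j-1}$ by
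$$(d\psi)_u=\sum_{s\notin u}\epsilon(s,u)\,\psi_{u\cup s},\qquad
(h_s\psi)_z=\begin{cases}\epsilon(s,z)\,\pi_s\psi_{z-s}&\text{if }s\in z,\\0&\text{otherwise.}\end{cases}$$
The part of $A$ which belongs to a tree $\tau$ is the tensor product of $\tau(M)$ with the exterior algebra on the set $\tau$. On this part, $d=\sum_{s\in\tau}\partial/\partial s$, and $h_s$ is the multiplication by $s$ if $s\in\tau$ and is zero otherwise. Hence $d^2=0$ and
\begin{equation}\label{cone}
dh_s+h_sd=\pi_s,\qquad \sum_s\pi_s=m .
\end{equation}

\begin{observ}\label{bar}
The complex $B(\PP)_{(w)}(n)$ is isomorphic to $A/J$, the trees with $w-j$ vertices corresponding to level $j$. So $\PP$ is Koszul if and only if $H^j(A/J)=0$ for all $j\geq1$ and all $w,n$.
\end{observ}

\begin{proof}
Apart from the suspensions, the summand of $B(\PP)$ on the weighted tree $z$ is $F_z/I_z$. Attach the suspension of each vertex to its outgoing edge, and gather the suspensions on the left in the chosen order, with that of the root last. The contraction of $s$ removes the suspension attached to $s$, which produces the sign $\epsilon(s,z)$, up to a global sign.
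\end{proof}

\section{The metric criterion}

We define the defects, estimate them in two situations, and state the criterion.

\subsection{Sizes}
Choose any basis of each space $\tau(M)$, and a real number $\omega(\alpha)>0$ for each basis vector $\alpha$. For $a=\sum a_\alpha\alpha\in F$, set
$$N(a)=\sum_{a_\alpha\neq0}\omega(\alpha)\qquad\text{or}\qquad N(a)=\sum_\alpha\omega(\alpha)|a_\alpha|^2 .$$
The first function is a \emph{counting size}, and is defined over any field. The second is a \emph{Hermitian size}. It is the squared norm of an inner product for which the spaces $\tau(M)$ are orthogonal. In both cases $N(a)=\sum_\tau N(a^\tau)$. We extend $N$ additively to direct sums such as $A^j$. A size attains its minimum on every affine subspace.

\subsection{Defects}
Let $z$ be a shape of level $2$. Its \emph{defect} $c_z$ is the least $c\in[0,1]$ such that every $a\in I_z$ has a decomposition with
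$$(1-c)\sum_{x\supset z}N(r_x)\leq N(a).$$
For distinct edges $e,f$ of $\tau\in T$, we write $c_\tau(e,f)=c_{\tau-\{e,f\}}$. The \emph{total defect} of the size $N$ is
$$\theta(N)=\max_{\tau\in T,\ e\in\tau}\ \sum_{f\in\tau-e}c_\tau(e,f),$$
with $\theta(N)=0$ if $T$ is empty.

\subsection{First example: convergent presentations}\label{conv}
Choose a basis of $M$, and declare some monomials of weight $2$ \emph{admissible}. An internal edge of a monomial is admissible if the monomial formed by its two ends is admissible. A monomial is \emph{normal} if all its internal edges are admissible. A monomial of $F_z$ is \emph{$z$-normal} if its internal edges outside $z$ are admissible. We call these data a \emph{convergent presentation} of $\PP$ if:
\begin{enumerate}
\item[(a)] the normal monomials are linearly independent in $\PP$;
\item[(b)] in each weight and arity, the monomials can be totally ordered in such a way that, if $e$ is a non-admissible edge of a monomial $\alpha\in\tau(M)$, then $\alpha$ is the largest monomial of some element of $I_{\tau-e}$.
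\end{enumerate}
The orders need not be compatible with composition.

A PBW basis in the sense of \cite{Ho} gives such data, after reversing its order and refining it to a total order. So does a quadratic Gr\"obner basis. So does a convergent quadratic rewriting system in the sense of \cite{MR}. Indeed, draw an arrow from each monomial to the monomials which occur in its one-step reductions. Along a shortest cycle of this graph one could rewrite forever, as exactly one monomial of the cycle would be present at each step. Termination thus makes the graph acyclic, which gives (b).

\begin{prop}\label{pbw}
Suppose that $\PP$ has a convergent presentation. In each weight and arity, there are counting sizes with arbitrarily small total defect. If $\KK=\CC$, the same holds for Hermitian sizes.
\end{prop}

\begin{proof}
Let $t>1$, and put $\omega(\alpha)=t^i$ if $\alpha$ is the $i$th monomial in increasing order. It suffices to show that each $c_z$ tends to $0$ as $t\to\infty$.

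For each monomial $\alpha$ of $F_z$ which is not $z$-normal, (b) provides a site $x\supset z$ and an element $g_\alpha\in I_x$ equal to $\alpha$ plus smaller monomials. The $g_\alpha$ and the $z$-normal monomials form a basis of $F_z$. By (a), the $z$-normal monomials are independent modulo $I_z$. So the $g_\alpha$ form a basis of $I_z$. Given a nonzero $a=\sum\lambda_\alpha g_\alpha$, we obtain a decomposition by grouping the terms according to their sites.

Consider the counting size, and let $\alpha$ be largest with $\lambda_\alpha\neq0$. It occurs in $a$ and in exactly one $r_x$, and no larger monomial occurs in any $r_x$. A smaller monomial occurs in at most two $r_x$, since only two sites lie between $z$ and a given tree. Therefore
$$\sum N(r_x)\leq\Bigl(1+\frac2{t-1}\Bigr)\omega(\alpha)\leq\Bigl(1+\frac2{t-1}\Bigr)N(a).$$

For the Hermitian size, the Gram matrix of the vectors $\omega(\alpha)^{-1/2}g_\alpha$ tends to the identity. So $N(a)$ and $\sum N(r_x)$ are both $(1+o(1))\sum\omega(\alpha)|\lambda_\alpha|^2$, uniformly in $a$.
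\end{proof}

\subsection{Second example: inner products on the generators}\label{spectral}
Choose an inner product on each $M(n)$, not necessarily invariant. The tensor product inner products on the $\tau(M)$ define a Hermitian size in every weight and arity. Let $\Pi_x$ be the orthogonal projection of $F$ onto $I_x$. In weight $3$, we consider the positive semidefinite operator
$$L=\sum_x\Pi_x\qquad\text{on }F_{(3)}(M).$$
The \emph{spectral defect} $c(\PP)$ is the least $c\geq0$ such that the nonzero eigenvalues of $L$, in all arities, are at least $1-c$. It depends on the inner product. If $M$ is concentrated in arities at most $k$, then $L$ is a finite matrix. If $R$ is spanned by monomials in an orthonormal basis, then $L$ is diagonal with integer entries, and $c(\PP)=0$.

\begin{prop}\label{local}
For these sizes, $c_\tau(e,f)\leq c(\PP)$ if $e$ and $f$ have a common vertex, and $c_\tau(e,f)=0$ otherwise.
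\end{prop}

\begin{proof}
Let $z=\tau-\{e,f\}$ and $L_z=\sum_{x\supset z}\Pi_x$. The image of $L_z$ is $I_z$. Write $a\in I_z$ as $L_zb$, and put $r_x=\Pi_xb$. If the nonzero eigenvalues of $L_z$ are at least $\gamma$, then
$$\gamma\sum N(r_x)=\gamma\langle L_zb,b\rangle\leq\langle L_zb,L_zb\rangle=N(a).$$
If $e$ and $f$ meet, then $z$ has a vertex of weight $3$, and $L_z$ is the tensor product of a component of $L$ with an identity. Otherwise $z$ has two vertices of weight $2$. The sites containing $z$ are obtained by keeping one of them and expanding the other in all possible ways. So $L_z=\Pi_R\otimes1+1\otimes\Pi_R$ on these two factors, where $\Pi_R$ is the orthogonal projection onto $R$. Its eigenvalues are integers.
\end{proof}

\begin{theo}\label{main}
Let $\PP$ be a quadratic operad. Suppose that for all $w\geq3$ and $n\geq1$, the space $F_{(w)}(M)(n)$ has
\begin{enumerate}
\item[(i)] either a Hermitian size with $\theta(N)<1/2$,
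\item[(ii)] or a counting size with $\theta(N)<1/(w-1)$.
\end{enumerate}
Then $\PP$ is Koszul.
\end{theo}

\begin{theo}\label{test}
Let $\PP$ be a quadratic operad over $\CC$, generated in arities at most $k$. If $c(\PP)<\dfrac1{2k+2}$ for some inner product on the generators, then $\PP$ is Koszul.
\end{theo}

Both theorems are proved in section 4. By proposition \ref{pbw}, theorem \ref{main} implies \cite[Theorem 3.10]{Ho} in every characteristic, and the criteria of \cite{DK,MR}, under our finiteness convention. Proposition \ref{strict} shows that it is strictly stronger.

\subsection*{Remark}
For algebras, that is for $M=M(1)$, theorem \ref{main} has a converse. By Backelin's criterion \cite[Chapters 1 and 2]{PP}, if the algebra is Koszul, then $M^{\otimes w}$ has a basis such that each $M^{\otimes i}\otimes R\otimes M^{\otimes w-i-2}$ is spanned by basis vectors. A size built on this basis has all its defects equal to $0$. We do not claim a converse for general operads.

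\section{Proof of the metric criterion}

We first pass from shapes of level $2$ to arbitrary shapes. We then show that a cocycle of least size is zero. For $S\subset\tau$ and $f\in\tau-S$, we put $c_\tau(S,f)=\sum_{e\in S}c_\tau(e,f)$. We start with an inequality of Hlawka type.

\begin{lemm}\label{hlawka}
For any size and any $a_1,\dots,a_q\in F$,
$$N\Bigl(\sum_ia_i\Bigr)\geq\sum_iN(a_i)+\sum_{i<l}\bigl(N(a_i+a_l)-N(a_i)-N(a_l)\bigr).$$
\end{lemm}

\begin{proof}
For a Hermitian size this is an equality. For a counting size we treat one coordinate at a time, with $\omega=1$. The $a_i$ which vanish contribute nothing, so we may assume that all are nonzero. For $q\leq2$ there is equality. For $q\geq3$ the right side is at most $q-\binom q2\leq0$.
\end{proof}

Given a decomposition of an element of $I_u$, a tree $\tau\supset u$ and an edge $f\in\tau-u$, we write $r^\tau_f$ for the component of $r_{\tau-f}$ in $\tau(M)$. The next lemma is a variational form of Knabe's argument \cite{Kn}.

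\begin{lemm}\label{gap}
Let $u$ be a shape of level at least $2$. Every $a\in I_u$ has a decomposition such that
$$\sum_{\tau\supset u}\ \sum_{f\in\tau-u}\bigl(1-c_\tau(\tau-u-f,f)\bigr)N(r^\tau_f)\leq N(a).$$
\end{lemm}

\begin{proof}
Take a decomposition which minimizes $\sum_xN(r_x)$. For each shape $z\supset u$ of level $2$, put $a_z=\sum_{x\supset z}r_x\in I_z$. This decomposition of $a_z$ is minimal too, since a better one would improve that of $a$. Hence
\begin{equation}\label{pair}
N(a_z)-\sum_{x\supset z}N(r_x)\geq-c_z\sum_{x\supset z}N(r_x).
\end{equation}
We have $a^\tau=\sum_{f\in\tau-u}r^\tau_f$, and $a_z^\tau=r^\tau_e+r^\tau_f$ when $\tau-z=\{e,f\}$. Apply lemma \ref{hlawka} to each $a^\tau$, sum over $\tau$, and group the pairs $(\tau,\{e,f\})$ according to $z=\tau-\{e,f\}$. This gives
$$N(a)\geq\sum_{x\supset u}N(r_x)+\sum_z\Bigl(N(a_z)-\sum_{x\supset z}N(r_x)\Bigr).$$
We conclude by \eqref{pair}, because
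$$\sum_zc_z\sum_{x\supset z}N(r_x)=\sum_{\tau\supset u}\ \sum_{\{e,f\}\subset\tau-u}c_\tau(e,f)\bigl(N(r^\tau_e)+N(r^\tau_f)\bigr).\qedhere$$
\end{proof}

\subsection{Minimal cocycles}\label{minimal}
Fix $j\geq1$ and a class in $H^j(A/J)$. The elements of $A^j$ which represent it form a coset of $J^j+dA^{j-1}$. Let $\psi$ be an element of least size in this coset, and let $a=d\psi$. Then $a_u\in I_u$ for each shape $u$ of level $j+1$. We decompose each $a_u$ by lemma \ref{gap}, and we write $r_{u,x}$ and $r^\tau_{u,f}$ for the terms. We have to prove that $\psi=0$.

\begin{prop}\label{key}
Let $N$ be Hermitian. Suppose that, for each $\tau\in T$ and each nonempty $S\subset\tau$, the numbers $c_\tau(S,f)$ are less than $1$ and
\begin{equation}\label{star}
\sum_{f\in\tau-S}\frac{c_\tau(S,f)}{1-c_\tau(S,f)}<|S|.
\end{equation}
Then $H^j(A/J)=0$ for all $j\geq1$.
\end{prop}

\begin{proof}
By minimality, $\psi$ is orthogonal to $J^j$ and to $dA^{j-1}$. The adjoint of $d$ is $h=\sum_sh_s$, so $h\psi=0$. By \eqref{cone},
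\begin{equation}\label{energy}
mN(\psi)=\langle(dh+hd)\psi,\psi\rangle=\sum_uN(a_u).
\end{equation}

Fix $u$, and expand
$$N(a_u)=\sum_{f\notin u}\sum_{x\supset u}\epsilon(f,u)\langle\psi_{u\cup f},r_{u,x}\rangle .$$
If $f\in x$, then $r_{u,x}\in I_{u\cup f}$, and the term vanishes. If $f\notin x$, the only tree which can contain both $u\cup f$ and $x$ is $x\cup f$. Thus
$$N(a_u)=\sum_{\tau\supset u}\sum_{f\in\tau-u}\epsilon(f,u)\langle\psi^\tau_{u\cup f},r^\tau_{u,f}\rangle .$$
We apply the Cauchy-Schwarz inequality with the weights $1-c_\tau(\tau-u-f,f)$. By lemma \ref{gap}, the factor containing the $r^\tau_{u,f}$ is at most $N(a_u)^{1/2}$. We obtain
$$N(a_u)\leq\sum_{\tau\supset u}\sum_{f\in\tau-u}\frac{N(\psi^\tau_{u\cup f})}{1-c_\tau(\tau-u-f,f)} .$$
Now sum over $u$, put $z=u\cup f$, and use \eqref{energy}:
$$mN(\psi)\leq\sum_z\sum_{\tau\supset z}N(\psi_z^\tau)\sum_{f\in z}\frac1{1-c_\tau(\tau-z,f)} .$$
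Here $|z|=m-j$ and $|\tau-z|=j$. By \eqref{star} for $S=\tau-z$, each innermost sum is less than $(m-j)+j=m$. This forces $\psi=0$.
\end{proof}

\subsection{Proof of theorem \ref{main}}
By observation \ref{bar}, we may treat each weight and arity separately. In weight $2$ any counting size satisfies (ii), as $\theta=0$.

In case (i), we have $c_\tau(S,f)\leq\theta<1/2$. The left side of \eqref{star} is therefore at most
$$2\sum_{e\in S}\sum_{f\in\tau-S}c_\tau(e,f)\leq2\theta|S|<|S|,$$
and proposition \ref{key} applies.

In case (ii), we keep the notation of \ref{minimal} and fix a split $s$. Our class is also represented by
$$\psi-dh_s\psi=(1-\pi_s)\psi+h_sa .$$
For $s\notin u$, the component of $h_sa$ at the shape $u\cup s$ is $\pm\sum_x\pi_sr_{u,x}$. The terms with $s\in x$ lie in $I_{u\cup s}$, and can be removed without changing the class. The remaining terms are the $r^\tau_{u,s}$ for $\tau\supset u\cup s$. The resulting representative has size at least $N(\psi)$, so
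$$N(\pi_s\psi)\leq\sum_{u\not\ni s}\ \sum_{\tau\supset u\cup s}N(r^\tau_{u,s}).$$
Summing over $s$ and using lemma \ref{gap}, we get $(1-\theta)\,mN(\psi)\leq N(d\psi)$. A counting size is subadditive, and each $\psi_z$ enters $m-j$ components of $d\psi$. Hence $N(d\psi)\leq(m-1)N(\psi)$. Since $(1-\theta)m>m-1$, we have $\psi=0$. \qed

\subsection{Proof of theorem \ref{test}}
We check \eqref{star} for the sizes of \ref{spectral}. Put $c=c(\PP)$. For a vertex $v$ of $\tau$, let $s_v\leq k+1$ be the number of edges of $S$ incident to $v$. Then $2cs_v<1$ and $\sum_vs_v=2|S|$.

If $f\notin S$ has ends $v$ and $v'$, proposition \ref{local} gives $c_\tau(S,f)\leq c(s_v+s_{v'})<1$. As $t/(1-t)$ is increasing and convex on $[0,1)$,
$$\frac{c_\tau(S,f)}{1-c_\tau(S,f)}\leq\frac{cs_v}{1-2cs_v}+\frac{cs_{v'}}{1-2cs_{v'}} .$$
A vertex $v$ is an end of at most $k+1-s_v$ edges outside $S$. So the left side of \eqref{star} is at most
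$$\sum_v\frac{s_v}2\cdot\frac{2c(k+1)-2cs_v}{1-2cs_v} .$$
Since $2c(k+1)<1$ and $S$ is not empty, this is less than $\sum_vs_v/2=|S|$. \qed

\section{Results on the dual operad and on bases}

In this section $\KK=\CC$, and $M$ is concentrated in arities at most $k$. We first show that an operad passes the test of theorem \ref{test} exactly when its dual does.

\begin{theo}
For dual inner products on the generators, $c(K(\PP)^\#)=c(\PP)$.
\end{theo}

\begin{proof}
We work in weight $3$ and in a fixed arity, so that a tree has two splits and a site has one. Let $E_x$ be the orthogonal complement of $I_x$ in $F_x$, let $Q_x$ be the orthogonal projection of $F$ onto $E_x$, and let $q=(Q_x):F\to\bigoplus_xE_x$. Each tree contains two sites, so $q^*q=2-L$.

Let $D_x$ act by $\epsilon(s,x)$ on each tree $x\cup s$, and by $0$ on the trees not containing $x$. The bar differential $F=A^0\to A^1/J^1\cong\bigoplus_xE_x$ is $\delta=(Q_xD_x)$. The weight $3$ part of the free operad on $\Sigma^{-1}M^\#$ is the dual of $A^0$, and the relations of $K(\PP)^\#$ at the site $x$ form the annihilator of $\ker(Q_xD_x)$. The inner product identifies this annihilator with $D_xE_x$. So the operator $L$ of the dual operad has the spectrum of $\sum_xD_xQ_xD_x=\delta^*\delta$.

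For $x\neq y$, the operators $D_x$ and $D_y$ have opposite signs on the only possible common tree $x\cup y$. So if $qq^*=1+G$, where $G$ is the off-diagonal part, then $\delta\delta^*=1-G$. It follows that a number $\lambda\in(0,2)$ is an eigenvalue of $L$ if and only if $1-\lambda$ is an eigenvalue of $G$, if and only if $\lambda$ is an eigenvalue of $\delta^*\delta$.
\end{proof}

\begin{prop}\label{stable}
Let $\PP'=F(M)/(R')$ be quadratic, with $\dim\PP'_{(3)}(n)\geq\dim\PP_{(3)}(n)$ for all $n$. Then, for the operator norm,
$$c(\PP')\leq c(\PP)+2\,\|\Pi_R-\Pi_{R'}\| .$$
\end{prop}

\begin{proof}
Put $\eta=\|\Pi_R-\Pi_{R'}\|$ and fix an arity. The self-adjoint operator $\Pi_x-\Pi'_x$ is supported on $F_x$ and has norm at most $\eta$. Each tree contains two sites, so $\|L-L'\|\leq2\eta$. By the min-max principle, $L'$ has at least $\operatorname{rank}L$ eigenvalues which are $\geq1-c(\PP)-2\eta$. We may assume that this number is positive. By hypothesis $\operatorname{rank}L'\leq\operatorname{rank}L$, so $L'$ has no other nonzero eigenvalue.
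\end{proof}

We can now state a PBW theorem in which no order occurs. We use the vocabulary of \ref{conv}, without assuming (a) or (b).

\begin{theo}\label{noorder}
Suppose that $R$ is spanned by elements $\alpha-\sum_\beta\lambda_{\alpha\beta}\beta$, one for each non-admissible monomial $\alpha$ of weight $2$, where $\beta$ ranges over the admissible ones. Assume that:
\begin{enumerate}
\item the normal monomials of weight $3$ are linearly independent in $\PP$;
\item all the sums $\sum_\beta|\lambda_{\alpha\beta}|$ and $\sum_\alpha|\lambda_{\alpha\beta}|$ are at most $\rho=1/(4k+4)$.
\end{enumerate}
Then $\PP$ is Koszul, the normal monomials form a basis of $\PP$, and the duals of the monomials without admissible edge form a basis of $K(\PP)^\#$.
\end{theo}

\begin{proof}
\emph{The Koszul property.} Make the basis of $M$ orthonormal. Let $R_0$ be the span of the non-admissible monomials of weight $2$. The shuffle operad $F(M)/(R_0)$ has spectral defect $0$, and the normal monomials form a basis of it. The space $R$ is the graph of an operator $\Lambda:R_0\to R_0^\perp$, and $\|\Lambda\|\leq\rho$ by (2) and Schur's test. The singular value decomposition of $\Lambda$ gives
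$$\|\Pi_R-\Pi_{R_0}\|=\|\Lambda\|\,(1+\|\Lambda\|^2)^{-1/2}<\rho .$$
By (1) and proposition \ref{stable}, $c(\PP)<2\rho$. So theorem \ref{test} applies.

\emph{The basis of $\PP$.} We follow the pattern of the diamond lemma \cite{Be}, with a contraction in place of the induction. Fix a weight and an arity, and let $\|\cdot\|_1$ be the sum of the moduli of the coefficients. For a non-admissible edge $e$ of a monomial $\alpha\in\tau(M)$, the relation placed at $e$ is an element $g_{\alpha,e}\in I_{\tau-e}$ with $\|\alpha-g_{\alpha,e}\|_1\leq\rho$. These elements span $I_\emptyset$.

Given a shape $z$, choose a non-admissible edge $f_z(\alpha)\notin z$ in each monomial $\alpha$ of $F_z$ which is not $z$-normal. Consider the endomorphism of $F_z$ which sends each such $\alpha$ to $g_{\alpha,f_z(\alpha)}$ and fixes the $z$-normal monomials. It is within $\rho$ of the identity, so it has an inverse of norm at most $1/(1-\rho)$. Each $a\in F_z$ is thus uniquely written
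\begin{equation}\label{division}
a=\nu_z(a)+\sum_\alpha\mu_\alpha\,g_{\alpha,f_z(\alpha)},\qquad\text{and}\qquad\sum_\alpha|\mu_\alpha|\leq\frac{\|a\|_1}{1-\rho},
\end{equation}
where $\nu_z(a)$ is a combination of $z$-normal monomials. Taking $z=\emptyset$, we see that the normal monomials span $\PP$. To prove their independence, it suffices to show that $D=\max_{\alpha,e}\|\nu_\emptyset(g_{\alpha,e})\|_1$ is zero.

Let $f=f_\emptyset(\alpha)$, so that $\nu_\emptyset(g_{\alpha,f})=0$. For a non-admissible $e\neq f$, put $z=\tau-\{e,f\}$ and $a=g_{\alpha,e}-g_{\alpha,f}$. Then $a\in I_z$ and $\|a\|_1\leq2\rho$. The normal monomials of weight at most $3$ are independent in $\PP$, by (1) and by the form of $R$. So $\nu_z(a)=0$. Applying $\nu_\emptyset$ to \eqref{division}, we find $\|\nu_\emptyset(g_{\alpha,e})\|_1\leq\frac{2\rho}{1-\rho}D$. As $\rho<1/3$, we have $D=0$.

\emph{The basis of the dual.} The relations of $K(\PP)^\#$ are the $\beta^\#+\sum_\alpha\pm\lambda_{\alpha\beta}\alpha^\#$. By the second bound in (2), the argument for \eqref{division} applies to them, so the proposed monomials span $K(\PP)^\#$. Moreover, as in \cite{Ho}, the basis of $\PP$ gives a basis of $A^j/J^j$ indexed by the monomials with $j$ marked admissible edges. The Euler characteristic of $A/J$ is therefore the number of monomials without admissible edge. Since $\PP$ is Koszul, this number is $\dim K(\PP)_{(w)}(n)$.
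\end{proof}

\section{The non-symmetric case}\label{ns}

Let $\PP$ be a non-symmetric quadratic operad, with an inner product on its generators $M$. We define $L$ and $c(\PP)$ as in \ref{spectral}, using planar trees and planar sites.

The symmetrization of $\PP$ is generated by the spaces $M(n)\otimes\CC[\Sigma_n]$, in which we make the copies of $M(n)$ orthogonal. In arity $n$, its free operad is the orthogonal sum of $n!$ copies of the non-symmetric one, indexed by the numberings of the leaves. The spaces $I_x$, the operator $L$ and the bar complex split accordingly. So $\PP$ and its symmetrization have the same spectral defect, and one is Koszul if and only if the other is. In particular, theorem \ref{test} holds for non-symmetric operads.

\section{Examples}

All generators in this section have degree $0$.

\subsection{Associative algebras}
For the non-symmetric associative operad, the trees and the sites of weight $3$ are the vertices and the sides of a pentagon, and $L$ is half its graph Laplacian. So the spectral defect is $\cos(2\pi/5)>1/6$. This operad satisfies theorem \ref{main}, by proposition \ref{pbw}, but the finite test alone does not replace the PBW criterion.

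\subsection{Operads without a convergent presentation}
Let $p\geq173$ be a prime, let $\zeta=e^{2\pi i/p}$, and let $V$ be the space of complex functions on $\mathbb F_p$ with its standard inner product. We use the classical mutually unbiased bases $e_{a,l}(t)=p^{-1/2}\zeta^{at^2+lt}$ (see \cite{WF}). For fixed $a$, the $e_{a,l}$ form an orthonormal basis. For $a\neq b$, completing the square gives
\begin{equation}\label{gauss}
\langle e_{a,l},e_{b,l'}\rangle=p^{-1}\,G_{a-b}\ \zeta^{-(l-l')^2/(4(a-b))},
\end{equation}
where the Gauss sum $G_{a-b}=\sum_t\zeta^{(a-b)t^2}$ has modulus $\sqrt p$.

For $q\in\{0,1,2,3\}$ and $i=(\eta,l)\in\{0,1\}\times\mathbb F_p$, put $u^q_i=e_{2q+\eta,\,l}$. Let $\mathcal Q_p$ be the symmetrization of the non-symmetric operad generated by $V$ in arity $2$, with the $2p$ relations of associative type
$$R_i=u^0_i\circ_1u^1_i-u^2_i\circ_2u^3_i .$$

\begin{prop}\label{strict}
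We have $c(\mathcal Q_p)\leq2/(\sqrt p-1)<1/6$, so $\mathcal Q_p$ is Koszul. It has no convergent presentation, for any basis of its generators. For $p\geq293$, it also satisfies hypothesis (i) of theorem \ref{main}.
\end{prop}

\begin{proof}
\emph{The defect.} By section \ref{ns} we may use planar trees. The Gram matrix of the $R_i$ has two diagonal $p\times p$ blocks equal to twice the identity. By \eqref{gauss}, an off-diagonal block has entries $2p^{-2}G_1^2\zeta^{-(l-l')^2/2}$. Up to diagonal unitary factors this block is $2p^{-1}(\zeta^{ll'})$, so its norm is $2p^{-1/2}$.

In weight $3$, write $r_x\in I_x$ as $\sum_iR_i\otimes b_{x,i}$, where $b_{x,i}\in V$ labels the remaining vertex. Put $B_x^2=\sum_i\|b_{x,i}\|^2$. Then $N(r_x)\geq2(1-p^{-1/2})B_x^2$.

Let $x\neq y$ be sites in a common tree $\tau$. Order the three factors of $\tau(M)$ so that the vertex common to both internal edges is in the middle. Then
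$$r_x^\tau=\pm\sum_iu_i^{q_1}\otimes u_i^{q_2}\otimes b_{x,i},\qquad r_y^\tau=\pm\sum_jb_{y,j}\otimes u_j^{q_3}\otimes u_j^{q_4}.$$
The upper index at a vertex tells whether the internal edge of the relation is its first input ($0$), its second input ($2$) or its output ($1$ or $3$). So $q_2\neq q_3$, and $|\langle u_i^{q_2},u_j^{q_3}\rangle|=p^{-1/2}$. Each family $(u_i^q)_i$ is a union of two orthonormal bases. By the Cauchy-Schwarz inequality,
$$|\langle r_x,r_y\rangle|\leq p^{-1/2}\sum_{i,j}|\langle u_i^{q_1},b_{y,j}\rangle|\,|\langle b_{x,i},u_j^{q_4}\rangle|\leq2p^{-1/2}B_xB_y .$$
Each of the five sites shares a tree with two others. Therefore
$$N\Bigl(\sum_xr_x\Bigr)\geq\sum_xN(r_x)-4p^{-1/2}\sum_xB_x^2\geq\Bigl(1-\frac2{\sqrt p-1}\Bigr)\sum_xN(r_x).$$
The summation map $\mu:\bigoplus_xI_x\to F$ satisfies $\mu\mu^*=L$, and we have just bounded $\mu^*\mu$ from below. This proves the bound on $c(\mathcal Q_p)$. It also shows that the sum of the $I_x$ is direct in weight $3$, a property which passes to the symmetrization. An edge of a binary tree meets at most four others, so $\theta\leq4c(\mathcal Q_p)$ by proposition \ref{local}. This is less than $1/2$ for $p\geq293$.

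\emph{No convergent presentation.} We now work in the symmetric operad, where $M(2)=V\oplus V$. Suppose that there is such a presentation, and consider weight $3$. Let $\ell$ be the number of monomials which are not normal. Let $\ell_x$ be the number of monomials of $F_x$ which are not $x$-normal. By (b), directness and (a),
$$\ell\leq\sum_x\ell_x\leq\sum_x\dim I_x=\dim I_\emptyset\leq\ell .$$
So no monomial has two non-admissible edges, and each $I_x$ has a basis whose largest monomials are not $x$-normal.

The largest monomial $\alpha$ of weight $3$ is thus $x$-normal for some site $x$, and it cannot occur in any element of $I_x$. Hence some monomial of weight $2$, on a tree $\sigma$, occurs in no element of $R$. Its coefficient is a nonzero form $\xi\otimes\xi'$ on $\sigma(M)=M(2)\otimes M(2)$, which vanishes on the projection of $R$ to $\sigma(M)$.

The space $\sigma(M)$ is the sum of four copies of $V\otimes V$, one for each planar embedding of $\sigma$. The two terms of $R_i$ lie on different abstract trees. So in each copy, the projection of $R$ contains all the $u_i^0\otimes u_i^1$ or all the $u_i^2\otimes u_i^3$. By restriction to a suitable copy, we get nonzero forms $\xi,\xi'$ on $V$ and $q\in\{0,2\}$ with $\xi(u_i^q)\,\xi'(u_i^{q+1})=0$ for all $2p$ indices $i$.

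Chebotar\"ev's theorem states that all minors of the matrix $(\zeta_0^{ll'})_{l,l'\in\mathbb F_p}$ are nonzero, for any primitive $p$th root of unity $\zeta_0$ (see \cite{Ta}). By \eqref{gauss}, the transition matrix between the two bases which form $(u_i^q)_i$ is of this kind, up to invertible diagonal factors. So any $p$ vectors of this family are independent, and a nonzero form vanishes on at most $p-1$ of them. The same holds for $(u_i^{q+1})_i$. The product above thus vanishes for at most $2p-2$ indices, a contradiction.
\end{proof}

\subsection*{Remark}
A binary Koszul operad without a quadratic Gr\"obner basis was constructed earlier by Dotsenko \cite{Do}. Its Koszul property is inherited from a Sklyanin algebra. That of $\mathcal Q_p$ is read off in weight $3$. It is moreover shared by all operads whose space of relations is close enough to that of $\mathcal Q_p$, since the directness of the sum of the $I_x$ makes the hypothesis of proposition \ref{stable} automatic.

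\subsection{A limit on the constant}
Let $k\geq2$. We construct a non-symmetric operad $\PP$, generated in arity $k$, which is not Koszul and has $c(\PP)=1/k$.

Let $U=\CC^k$, and let $v_0,\dots,v_k$ be the unit vectors pointing to the vertices of a regular simplex. Thus $\langle v_i,v_j\rangle=-1/k$ for $i\neq j$, and any $k$ of these vectors are independent. The generators are the orthogonal sum $\CC a\oplus U\oplus\CC b$. The relations are $a\circ_1v_0$ and $v_i\circ_ib$ for $1\leq i\leq k$.

The operator $L$ and the bar complex split according to the planar tree and to the choice of $\CC a$, $U$ or $\CC b$ at each vertex. In weight $3$, both edges can carry a relation only if their common vertex is labelled by $U$. In that case $L$ is the sum of the projections onto two lines $\CC v_i$ and $\CC v_j$, and its nonzero eigenvalues are $1\pm1/k$. On the other summands $L$ is a projection. So $c(\PP)=1/k$.

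Consider the summand where a vertex labelled by $U$ is grafted on the first input of $a$, and carries $b$ on each of its inputs. Its internal edges are indexed by $0,\dots,k$. Contracting a set $S$ of them gives $U/\langle v_i,\ i\in S\rangle$, which has dimension $\max(k-|S|,0)$. The Euler characteristic of this summand of $A/J$ is
$$\sum_{j=0}^{k}(-1)^j\binom{k+1}j(k-j)=(-1)^{k+1},$$
whereas $H^0=\bigcap_i\CC v_i=0$. So $\PP$ is not Koszul.

For $k\geq2$, the best constant in theorem \ref{test} therefore lies between $1/(2k+2)$ and $1/k$. We do not know its exact value.

\end{document}
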